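\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\uu}{\mathbf{u}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title[Cauchy and Heisenberg relations for ribbons]
{A short proof of the Cauchy and Heisenberg relations for ribbon
Schur operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the main results of Lam's paper
\emph{Ribbon Schur operators}: the Cauchy identity, the
commutativity of the operators which add horizontal ribbon strips,
and the Heisenberg relations of Kashiwara, Miwa and Stern.  After
one factor is inverted, the Cauchy identity holds term by term,
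because a walk from $0$ to $n$ crosses each level once more upwards
than downwards.  The other two results then follow with no further
combinatorics.  We also recover Lam's positive formulae for
$q$-Littlewood Richardson coefficients.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a short route to the basic identities for the
ribbon tableaux of Lascoux, Leclerc and Thibon \cite{LLT}.  Let
$U(x)$ and $D(y)$ be the generating series of the operators which
add and remove horizontal strips of $n$-ribbons, weighted by spin.
The identities are
\[
D(y)U(x)=\prod_{s=0}^{n-1}\frac{1}{1-q^{2s}xy}\;U(x)D(y)
\qquad\text{and}\qquad U(x)U(y)=U(y)U(x).
\]
The first is the Cauchy identity, and the second says that ribbon
tableaux have symmetric generating functions.  Together they amount
to an action of the Heisenberg algebra.

Kashiwara, Miwa and Stern \cite{KMS} constructed this action using
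affine Hecke algebras.  Van Leeuwen \cite{vL} proved the Cauchy
identity and its dual by two bijections.  Lam \cite{Lam}, building
on \cite{Fom,FG}, proved the two displayed identities by two
separate calculations with operators which add one ribbon at a
time.  Later approaches use solvable vertex models
\cite{CGKM,ABW,CFYZZ}.  For symmetry alone there are also the
induction of Haglund, Haiman and Loehr \cite[Section 10]{HHL}, the
commutation criteria of Blasiak and Fomin \cite{BF} and, for
Macdonald fillings, recent bijections such as that of Hawkes
\cite{Haw}.

We make two simplifications.  First, the factors of $U(x)^{-1}$
come in the same order as those of $D(y)$, so the two products can
be interleaved.  The Cauchy identity then compares two sums over
the same set, and corresponding terms have a constant ratio.
Second, symmetry needs no combinatorial proof of its own.  The
Cauchy identity forces the commutators in question to commute with
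their adjoints, and an operator with this property which raises
degree must vanish.  These proofs are self-contained.  Their debts
to earlier work, especially to \cite{vL}, are described at the end
of the paper.

In Section \ref{sec:ops}, we define the ribbon Schur operators and
describe them as moves of beads.  In Section \ref{sec:cauchy}, we
prove the Cauchy identity.  In Section \ref{sec:heis}, we deduce
the Heisenberg relations, and the commutativity and algebraic
independence of the coefficients of $U(x)$.  This completes the
main argument.  In Section \ref{sec:schur}, we apply it to recover
the positivity theorems of \cite{Lam}.  Section \ref{sec:final}
compares the proof with earlier ones.

\section{Ribbon Schur operators and beads}
\label{sec:ops}
Our notation is that of \cite{Lam}.  Fix $n\geq1$ and draw
partitions in the English way, with the box $(r,c)$ on
\emph{diagonal} $c-r$.  A \emph{ribbon} is a connected skew shape
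with $n$ boxes and no $2\times2$ square.  Its \emph{head} is its
top right box, and its \emph{spin} is one less than its number of
rows.

Let $\F$ be the vector space over $K=\mathbb{C}(q)$ whose basis is
the set of partitions, with the bilinear form
$\br{\la,\mu}=\delta_{\la\mu}$.  We write $A^\perp$ for the adjoint
of $A$.  For $i\in\Z$, put
\[
u_i\la=q^s\mu \qquad\text{and}\qquad d_i\mu=q^s\la
\]
whenever $\mu/\la$ is a ribbon of spin $s$ with head on diagonal
$i$, and let $u_i$ and $d_i$ vanish on the remaining partitions.
Thus $d_i=u_i^\perp$.  Define
\begin{align*}
U(x)&=\sum_{k\geq0}h_k(\uu)x^k
 =\cdots(1+xu_1)(1+xu_0)(1+xu_{-1})\cdots,\\
D(y)&=\sum_{k\geq0}h_k^\perp(\uu)y^k
 =\cdots(1+yd_{-1})(1+yd_0)(1+yd_1)\cdots.
\end{align*}
The operator $h_k(\uu)$ adds $k$ ribbons with heads on increasing
diagonals, that is, a \emph{horizontal ribbon strip}.  If we apply
such products to a fixed partition and work up to a fixed degree in
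$x$ and $y$, then only partitions of bounded size occur.  All but
finitely many of the $u_i$ and $d_i$ vanish on these, so the
products may be handled as finite ones.

Represent $\la$ by placing \emph{beads} at the sites
$\la_r-r\in\Z$, for $r\geq1$.  Sites far to the left are occupied
and sites far to the right are empty.  We use the following
standard description.
\begin{quote}
The operator $u_i$ moves a bead from $i-n$ to the empty site $i$,
and $d_i$ moves a bead from $i$ to the empty site $i-n$.  In both
cases the spin is the number of beads in the open interval
$(i-n,i)$.
\end{quote}
Indeed, a skew shape $\mu/\la$ of size $n$ is a ribbon in rows
$r,\ldots,r+s$ exactly when $\mu_r>\la_r$, $\mu_{j+1}=\la_j+1$ for
$r\leq j<r+s$, and the other rows agree.  This says that the bead
at $\la_{r+s}-(r+s)$ has jumped to the right over $s$ beads and
landed on $\mu_r-r$, the diagonal of the head.  The length of the
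jump is $|\mu|-|\la|=n$.

\begin{lemma}
\label{lem:ud}
We have $u_i^2=0$, and $u_id_j=d_ju_i$ for $i\neq j$.
\end{lemma}
\begin{proof}
Two consecutive moves cannot both fill, or both vacate, the same
site.  Hence $u_i^2=0$, and $u_id_j=d_ju_i=0$ when $|i-j|=n$.  In
the other cases the two moves involve four distinct sites, so they
can be made in either order or in neither, and we need only compare
spins.  If $|i-j|>n$, neither move affects the spin of the other.
If $0<j-i<n$, whichever move is made first raises the spin of the
other by one.  If $0<i-j<n$, whichever is made first lowers the
spin of the other by one.
\end{proof}

\section{The Cauchy identity}
\label{sec:cauchy}
Put $\Pi=\prod_{s=0}^{n-1}(1-q^{2s}xy)$.

\begin{thm}
\label{thm:cauchy}
We have $D(y)U(x)=\Pi^{-1}\,U(x)D(y)$.
\end{thm}

\begin{proof}
Multiplying by $U(x)^{-1}$ on the left and on the right, we see
that the claim is equivalent to
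\begin{equation}
\label{eq:dual}
D(y)U(x)^{-1}=\Pi\;U(x)^{-1}D(y).
\end{equation}
In the products below, $i$ increases from left to right.  Since
$u_i^2=0$,
\begin{equation}
\label{eq:inverse}
U(x)^{-1}=\prod_i(1-xu_i).
\end{equation}
By Lemma \ref{lem:ud} we may interleave these factors with those of
$D(y)$:
\begin{align*}
D(y)U(x)^{-1}&=\prod_i(1-xu_i+yd_i-xy\,d_iu_i),\\
U(x)^{-1}D(y)&=\prod_i(1-xu_i+yd_i-xy\,u_id_i).
\end{align*}

Apply both products to a partition $\la$.  The factors act in order
of decreasing $i$.  As $d_iu_i$ and $u_id_i$ are diagonal, the
factor with index $i$ either adds or removes a ribbon with head on
diagonal $i$, or leaves the partition alone.  So both results are
weighted sums over the same \emph{histories}.  A history is a
sequence of partitions $(\la^i)_{i\in\Z}$, with $\la^i=\la$ for
$i\gg0$ and with finitely many changes, in which each step
$\la^i\to\la^{i-1}$ is of this kind.  It contributes its final
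partition times the product of the weights of its steps.

Fix a history, and let $w_i$ be the number of beads of $\la^i$ on
the $n$ sites $i-n+1,\ldots,i$.  Let $s$ be the number of beads in
$(i-n,i)$, which is the same for $\la^i$ and $\la^{i-1}$.  Then
$w_i-s$ records whether site $i$ is occupied before step $i$, and
$w_{i-1}-s$ records whether site $i-n$ is occupied after it.  The
possibilities are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
&\text{weight in}&\text{weight in}&\\
\text{ribbon at step }i&D(y)U(x)^{-1}&U(x)^{-1}D(y)&w_i\to w_{i-1}\\
\hline
\text{added}&-q^sx&-q^sx&\text{no change}\\
\text{removed}&q^sy&q^sy&\text{no change}\\
\text{none addable or removable}&1&1&\text{no change}\\
\text{addable, not added}&1-q^{2s}xy&1&s\to s+1\\
\text{removable, not removed}&1&1-q^{2s}xy&s+1\to s
\end{array}
\]
Now $w_i=0$ for $i\gg0$ and $w_i=n$ for $i\ll0$.  For each
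$s\in\{0,\ldots,n-1\}$, this walk therefore takes the step
$s\to s+1$ exactly once more than it takes the step $s+1\to s$.  So
the first weight of every history is $\Pi$ times its second weight,
which proves (\ref{eq:dual}).
\end{proof}

\begin{example}
Let $n=2$ and $\la=(2)$.  Consider the history which adds a domino
at step $0$, giving $(2,2)$, and makes no other change.  Its walk
is $(w_3,w_2,\ldots,w_{-3})=(0,1,1,0,0,1,2)$, and its two weights
are $-x(1-xy)^2(1-q^2xy)$ and $-x(1-xy)$.
\end{example}

\section{The Heisenberg relations and commutativity}
\label{sec:heis}
Define operators $B_k$, for nonzero integers $k$, by
\[
P=\log U(x)=\sum_{k\geq1}B_{-k}\frac{x^k}{k},\qquad
Q=\log D(y)=\sum_{k\geq1}B_k\frac{y^k}{k},
\]
where $\log A=\sum_{m\geq1}(-1)^{m-1}(A-1)^m/m$.  This definition
does not require the $h_k(\uu)$ to commute.  For $k\geq1$, the
operator $B_{-k}$ raises the size of a partition by $nk$, its
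matrix entries lie in $\mathbb{Q}[q]$, and its adjoint is $B_k$.

\begin{thm}
\label{thm:heis}
For all nonzero integers $k$ and $l$,
\[
[B_k,B_l]=k\,\frac{1-q^{2n|k|}}{1-q^{2|k|}}\,\delta_{k,-l}.
\]
\end{thm}

\begin{proof}
Write $D=D(y)$.  Theorem \ref{thm:cauchy} says that
$DU(x)D^{-1}=\Pi^{-1}U(x)$.  Since $\Pi$ is a scalar, taking
logarithms gives $DPD^{-1}=P+L$, where
\[
L=-\log\Pi=\sum_{k\geq1}\frac{1-q^{2nk}}{1-q^{2k}}\,
\frac{(xy)^k}{k}.
\]
Thus $[D,P]=LD$.  This commutes with $D$, so
$[(D-1)^m,P]=m(D-1)^{m-1}LD$, and summing the series for $\log D$
gives $[Q,P]=D^{-1}LD=L$.  Comparing coefficients proves the
theorem for indices of opposite signs.

Now let $a,b\geq1$ and $C=[B_{-a},B_{-b}]$.  For $k\geq1$, both
$[B_k,B_{-a}]$ and $[B_k,B_{-b}]$ are scalars, so $[B_k,C]=0$ by
the Jacobi identity.  Hence $C$ commutes with $C^\perp=[B_b,B_a]$.
We show that $C\la=0$ by induction on $|\la|$.  The vector
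$C^\perp\la$ is a combination, possibly empty, of smaller
partitions, so $CC^\perp\la=0$.  Therefore
\[
\sum_\mu\br{C\la,\mu}^2=\br{C^\perp C\la,\la}
=\br{CC^\perp\la,\la}=0.
\]
A finite sum of squares in $\mathbb{Q}[q]$ vanishes only if every
term does, so $C\la=0$.  Thus $C=0$ and $C^\perp=0$, which is the
theorem for indices of equal sign.
\end{proof}

\begin{corollary}
\label{cor:commute}
The operators $h_1(\uu),h_2(\uu),\ldots$ commute and are
algebraically independent over $K$.  Hence $h_k\mapsto h_k(\uu)$
extends to an isomorphism $f\mapsto f(\uu)$ from the algebra of
symmetric functions onto the algebra they generate.  Under this
map, $p_k(\uu)=B_{-k}$.
\end{corollary}

\begin{proof}
As $U(x)=\exp P$, the $h_k(\uu)$ are polynomials in the commuting
operators $B_{-1},B_{-2},\ldots$.  So $f\mapsto f(\uu)$ is well
defined, and $p_k(\uu)=B_{-k}$ because
$\log\sum h_kx^k=\sum p_kx^k/k$.  By Theorem \ref{thm:heis},
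\[
[B_k,f(\uu)]=k\,\frac{1-q^{2nk}}{1-q^{2k}}\,
\frac{\partial f}{\partial p_k}(\uu)\qquad(k\geq1).
\]
The kernel is therefore stable under every $\partial/\partial p_k$.
A nonzero element of least degree in it would be a constant, which
is impossible.
\end{proof}

\section{Ribbon functions and non-commutative Schur functions}
\label{sec:schur}
A semistandard ribbon tableau is a chain of horizontal ribbon
strips.  So the generating function, by spin and weight, for the
tableaux of shape $\la/\mu$ is
\[
\G_{\la/\mu}(X;q)=\br{\cdots U(x_2)U(x_1)\mu,\la},
\]
and it is symmetric by Corollary \ref{cor:commute}.  The classical
identity $\prod_j\sum_kh_kx_j^k=\sum_\nu s_\nu(X)s_\nu$
\cite[I.4]{Mac} shows that the coefficient of $s_\nu(X)$ in
$\G_{\la/\mu}$, the \emph{$q$-Littlewood Richardson coefficient},
is
\[
c^\nu_{\la/\mu}(q)=\br{s_\nu(\uu)\mu,\la}.
\]
As in \cite{FG,Lam}, writing $s_\nu(\uu)$ as a sum of monomials in
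the $u_i$ thus proves that $c^\nu_{\la/\mu}(q)\in\mathbb{N}[q]$ for
every skew shape.  We derive Lam's two formulae of this kind, by
shortened forms of his cancellations.

\begin{thm}
\label{thm:hook}
For $a\geq1$ and $b\geq0$ we have
$s_{(a,1^b)}(\uu)=\sum u_{i_1}\cdots u_{i_{a+b}}$, summed over
$i_1>\cdots>i_a<i_{a+1}<\cdots<i_{a+b}$.
\end{thm}

\begin{proof}
Call the sum $R_{a,b}$, so that $R_{a,0}=h_a(\uu)$.  By
(\ref{eq:inverse}), $e_b(\uu)$ is the sum of the monomials of
length $b$ with increasing indices.  For $b\geq1$, comparing the
two indices where the factors meet gives
$h_a(\uu)e_b(\uu)=R_{a,b}+R_{a+1,b-1}$.  The Pieri rule
$h_ae_b=s_{(a,1^b)}+s_{(a+1,1^{b-1})}$ and induction on $b$ finish
the proof.
\end{proof}

\begin{lemma}
\label{lem:uu}
The following hold.
\begin{enumerate}
\item $u_iu_j=u_ju_i$ if $i-j>n$, and $u_iu_j=q^2u_ju_i$ if
$0<i-j<n$.
\item For a monomial $v$, we have $u_ivu_i=0$ unless $v$ contains
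both $u_{i-n}$ and $u_{i+n}$.
\item The $h_k(\uu)$ still commute if their defining sums are
restricted to indices less than a fixed integer.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the two moves involve four distinct sites, and they do not
interact if $i-j>n$.  If $0<i-j<n$, applying $u_j$ first raises the
spin of $u_i$ by one, while applying $u_i$ first lowers the spin of
$u_j$ by one.  In (2), the monomial $v$ has to refill the site
$i-n$ and vacate the site $i$.  For (3), suppose that
$\br{v\mu,\la}\neq0$.  The number of occurrences of $u_i$ in $v$ is
the net gain of beads on $\{i,i+n,i+2n,\ldots\}$, so it depends
only on $\la$ and $\mu$.  In a given matrix entry of
$[h_a(\uu),h_b(\uu)]$, the restriction therefore keeps either all
of the nonzero terms or none.
\end{proof}

\begin{thm}
\label{thm:two}
Let $m\geq2$, and let $W_j$ be the sum of the monomials of length
$m-1$ with strictly decreasing indices which end in $u_j$.  Then
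$s_{(m,2)}(\uu)=\sum W_j\,u_iu_lu_k$, summed over all $i,j,k,l$
satisfying one of
\begin{enumerate}
\item[(a)] $i<j\leq k<l$;
\item[(b)] $i<k<j<l$ and $l-i>n$;
\item[(c)] $k<i<j<l$ and $l-k\leq n$.
\end{enumerate}
\end{thm}

These are the reading words of Lam's $n$-commuting tableaux, with
first row $i,j,\ldots$ and second row $k,l$.  (We follow the list
at the end of his proof and his examples.  The definition in the
September 2004 version of \cite{Lam} prints the last inequality of
(b) the other way round.)

\begin{proof}
Since $s_{(m,2)}=h_mh_2-h_{m+1}h_1$, we have
\[
s_{(m,2)}(\uu)=\sum_{j,l}W_j\Bigl(\,\sum_{i<j,\ k<l}u_iu_lu_k
-\sum_{a<b<j}u_bu_au_l\Bigr).
\]
Fix $j$.  The terms with $l<j$ add up to $W_j$ times the commutator
$[h_1(\uu),h_2(\uu)]$ restricted to indices less than $j$, which is
zero by Lemma \ref{lem:uu}(3).  The terms with $l=j$ or $k=i$
vanish by Lemma \ref{lem:uu}(2).  The terms with $k\geq j$ give
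(a).  What remains is the sum over $a<b<j<l$ of
\[
W_j\,(u_au_lu_b+u_bu_lu_a-u_bu_au_l).
\]
Now use Lemma \ref{lem:uu}(1).  If $l-a>n$, the last two monomials
cancel, leaving (b).  If $l-a\leq n$, then
$u_au_lu_b=q^2u_au_bu_l=u_bu_au_l$, leaving (c).
\end{proof}

\section{Final remarks}
\label{sec:final}

\subsection{Comparison with Lam's proof}
The operators, their local relations and the statements of our
theorems are all in \cite{Lam}.  There the Cauchy identity is
proved by pushing a diagonal correction operator through the
product.  That operator is assembled from power sums of the
$u_id_i$ and $d_iu_i$, and is evaluated with a proposition quoted
from \cite{vL}.  Inverting $U(x)$ removes the need for it.
Commutativity is proved there separately, by a case analysis on
$n+1$ consecutive diagonals followed by an induction, and the
Heisenberg relations come from expanding in power sums.  The two
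paragraphs which prove Theorem \ref{thm:heis} replace both
arguments.  Lam also gives a presentation of the algebra generated
by the $u_i$, which we neither use nor reprove.

\subsection{Connection with work of van Leeuwen}
The closest predecessor of Section \ref{sec:cauchy} is \cite{vL}.
Equation (\ref{eq:dual}) is an operator form of the dual Cauchy
identity, which van Leeuwen proves with his asymmetric
correspondence, and the idea of scanning the bead sequence while
tracking spins is taken from his work.  For a constant history, our
walk expresses his description of the spins of successive addable
and removable ribbons, which also underlies the insertion of
Shimozono and White \cite{SW}.  Interleaving the two products lets
the same count treat every matrix entry without constructing a
correspondence.  By (\ref{eq:inverse}), the ordinary Cauchy
identity then needs no second construction.  Our argument does not
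supply a bijection for it.

\subsection{The sum of squares argument}
It is a known principle that, in a Fock representation with a
positive inner product, the relations between creation and
annihilation operators force relations among the creation
operators; see Bo\.zejko and Speicher \cite{BS} and J{\o}rgensen,
Schmitt and Werner \cite{JSW}.  The second half of the proof of
Theorem \ref{thm:heis} is an instance of it.  We do not know of an
earlier use of this principle to prove the symmetry of ribbon
functions.  For example, the derivation of Heisenberg relations
from a Cauchy identity in \cite{LamBF} takes the commutativity of
operators of equal sign as a hypothesis.

\end{document}
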